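\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\title[Asymptotic-subsequential-$\ell_p$ spaces]{Asymptotic-subsequential-$c_0$ and $\ell_p$ spaces without asymptotic-$c_0$ or $\ell_p$ subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\begin{abstract}
We construct a reflexive asymptotic-subsequential-$c_0$ Banach space with an unconditional basis in which no infinite-dimensional subspace, or quotient of a subspace, is asymptotic-$c_0$. This answers a question of Baudier, Lancien, Motakis, and Schlumprecht. The statement for subspaces also holds with $\ell_p$ in place of $c_0$, for $1\leq p<\infty$. In our examples each asymptotic space of dimension $N$ splits into at most $\omega(N)$ uniformly $\ell_p$ subsequences, where $\omega$ may tend to infinity arbitrarily slowly. This is optimal.
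\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The behavior of a Banach space at infinity can be recorded in several ways. The spreading models of Brunel and Sucheston \cite{BS} come from sequences, and the asymptotic models of Halbeisen and Odell \cite{HO} come from arrays. The $N$-th asymptotic structure $\{X\}_N$ of Maurey, Milman, and Tomczak-Jaegermann \cite{MMT} comes from a game of length $N$. A space is asymptotic-$\ell_p$ if the members of all the sets $\{X\}_N$ are uniformly equivalent to the unit vector bases of the spaces $\ell_p^N$. For $p=\infty$ one says asymptotic-$c_0$. Odell asked to what extent a weak form of asymptotic $\ell_p$ behavior forces a stronger form on some subspace (see \cite{O} and the discussion in \cite{AM}). A property is said to be \emph{completely separated} from a weaker one if some space has the weaker property and none of its infinite-dimensional closed subspaces has the stronger one. We prove a theorem of this kind for a property that arose in coarse geometry.

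Baudier, Lancien, Motakis, and Schlumprecht \cite{BLMS1} characterized reflexive asymptotic-$c_0$ spaces by a concentration inequality on the Hamming graphs. In \cite{BLMS2} they isolated a weaker property that still excludes the canonical coarse embeddings of these graphs. A space $X$ is \emph{asymptotic-subsequential-$\ell_p$} (or $c_0$, if $p=\infty$) if there is a constant $C$ with the following property: for every $n$ there is $N$ such that each member of $\{X\}_N$ has a subsequence that is $C$-equivalent to the unit vector basis of $\ell_p^n$. Each of the following conditions implies the next.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $X$ is asymptotic-$\ell_p$.
\item\label{P2} $X$ is asymptotic-subsequential-$\ell_p$.
\item\label{P3} The spreading models of normalized weakly null sequences in $X$ are uniformly equivalent to the unit vector basis of $\ell_p$ (of $c_0$, if $p=\infty$).
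\end{enumerate}
Let $T^*$ be Tsirelson's original space. For $p=\infty$, the space $T^*(T^*)$ satisfies \ref{P2} and fails \ref{P1} by \cite[Theorem C]{BLMS2}, but it has many asymptotic-$c_0$ subspaces. The closing section of \cite{BLMS2} asks whether every infinite-dimensional asymptotic-subsequential-$c_0$ space has an infinite-dimensional asymptotic-$c_0$ subspace. We show that the answer is negative.

Argyros and Motakis \cite{AM} completely separated \ref{P1} from \ref{P3}. Gaebler, Motakis, and Sar\i\ \cite{GMS} completely separated the Lebesgue property from \ref{P3} for $p=1$. These examples work by placing the spaces $\ell_\infty^n$, or dually $\ell_1^n$, in the asymptotic structure of every subspace, so they fail \ref{P2} as well. For $p<\infty$, \ref{P1} is also completely separated from having a unique $\ell_p$ asymptotic model \cite{AGMM}. The case $p=\infty$ is more rigid. Freeman, Odell, Sar\i, and Zheng \cite{FOSZ} proved that a separable space not containing $\ell_1$ is asymptotic-$c_0$ as soon as all its weakly null arrays generate only $c_0$ asymptotic models.

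We now describe our spaces. Fix any function $\omega:\N\to[2,\infty)$ with $\omega(N)\to\infty$. For $1\leq p\leq\infty$ we construct a reflexive space $X_p$ with a $1$-unconditional basis and the following properties, where $C$ is an absolute constant.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} Every normalized block sequence $N\leq x_1<\cdots<x_N$, and hence every member of $\{X_p\}_N$, can be partitioned into at most $\omega(N)$ subsequences, each $C$-equivalent to the unit vector basis of some $\ell_p^n$ (Theorem \ref{partition}).
\item\label{B} No infinite-dimensional closed subspace of $X_p$ is asymptotic-$\ell_p$. For $p=1$ and $p=\infty$, neither is any infinite-dimensional quotient of a closed subspace (Theorem \ref{main}).
\end{enumerate}
Thus \ref{P1} is completely separated from \ref{P2} for every $p$, which strengthens the separation in \cite{AM}. The $\ell_p$ subsequences in \ref{A} can have length $N/\omega(N)$. This cannot be improved, since subsequences of length proportional to $N$ do force an asymptotic-$\ell_p$ subspace (Theorem \ref{optimal}).

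The construction is based on the metric constraint of \cite{GMS}, an earlier relative of which appears in \cite{M}. In \cite{GMS} the weight of a functional determines a point of a compact metric space, and functionals can be added when these points converge rapidly. Compactness then takes care of every sequence, while vectors with separated weights, which exist in every subspace, violate the stronger property. The accuracy required there depends on the supports of the functionals, so it gives no control over a finite family of far-apart vectors. We attach to a functional a whole distribution of weights, which we call its \emph{label}. The labels form a compact metric space $K$, a part of the unit ball of $T^*$. Functionals with rapidly converging labels can be added as in \cite{GMS} (Proposition \ref{packed estimate}). In addition, $N$ functionals can be added when their labels are within a distance that depends only on $N$. A finite cover of $K$ then gives \ref{A}. Since $T^*$ is not $c_0$, sums of functionals of many different weights can still be large, and this leads to \ref{B}.

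We derive both rules from an implicit formula for the norm. The formula combines the increasing weights of \cite{AM} with a device of Odell and Schlumprecht \cite{OS}, who evaluate a sequence of auxiliary norms in an outer sequence space. The choice of Tsirelson's space as the outer space is suggested by the example $T^*(T^*)$. We also use rapidly increasing sequences, which go back to \cite{S}, the special convex combinations of \cite{AD}, and James's blocking argument \cite{J2}.

Section \ref{sec2} collects the known results that we use. In Section \ref{sec3} we define the spaces and the labels and prove \ref{A}. Section \ref{sec4} contains the upper estimates and the proof of reflexivity. We prove \ref{B} in Section \ref{sec5} and optimality in Section \ref{sec6}.

\section{Preliminary information}\label{sec2}

All spaces are real. We use $c_{00}$, with unit vector basis $(e_i)$, for both vectors and functionals, and write $g(x)$ for the usual pairing. For $E\subset\N$, the restriction of $x$ to $E$ is $Ex$. The notations $E<F$ and $n\leq E$ mean $\max E<\min F$ and $n\leq\min E$. For vectors they refer to the supports. Intervals are nonempty intervals of $\N$.

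A normalized basic sequence of length $N$ belongs to $\{X\}_N$ if, for every $\ep>0$, the second player can produce a $(1+\ep)$-equivalent sequence in the following game. In each of $N$ rounds the first player chooses a closed finite-codimensional subspace of $X$, and the second chooses a unit vector in it. We use these standard facts (see \cite{MMT} and \cite[Section 3]{BLMS1}).
\begin{itemize}
\item Subsequences of members of $\{X\}_N$ belong to the asymptotic structure of $X$, and $\{Y\}_N\subset\{X\}_N$ for $Y\subset X$. Being asymptotic-$\ell_p$ is an isomorphic invariant.
\item If $X$ has a shrinking basis, the game may be played with tail subspaces and finitely supported vectors.
\item If $X$ is asymptotic-$\ell_p$, the first player can force the outcome to be uniformly equivalent to the unit vector basis of $\ell_p^N$.
\end{itemize}
The distance from a weakly null sequence to a finite-codimensional subspace tends to zero, so the last fact has the following consequence.

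\begin{remark}\label{arrays}
If $X$ is asymptotic-$\ell_p$, there is a constant $D$ with the following property. Given any finitely many seminormalized weakly null sequences $(v_{k,i})_i$, $1\leq k\leq n$, there are arbitrarily large indices $i_1<\cdots<i_n$ such that $(v_{k,i_k}/\|v_{k,i_k}\|)_{k=1}^n$ is $D$-equivalent to the unit vector basis of $\ell_p^n$.
\end{remark}

The Schreier family $\cS_0$ consists of the sets with at most one element. The family $\cS_{n+1}$ consists of $\emptyset$ and the unions of sets $l\leq F_1<\cdots<F_l$ from $\cS_n$. These families increase with $n$, and they are closed under taking subsets and under moving elements to the right. Sets $E_1<\cdots<E_l$ are \emph{$\cS_n$-admissible} if $\{\min E_q\}_{q=1}^l\in\cS_n$. The union of an $\cS_n$-admissible sequence of members of $\cS_m$ is in $\cS_{n+m}$. Put $\|a\|_{\cS_n}=\max_{G\in\cS_n}\|Ga\|_{\ell_1}$.

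For $0<\theta<1$, the norm of the Tsirelson space $T_\theta$ satisfies
\[\|a\|_{T_\theta}=\max\Big\{\|a\|_\infty,\ \theta\sup_{l\leq E_1<\cdots<E_l}\sum_{q=1}^l\|E_qa\|_{T_\theta}\Big\}.\]
It increases with $\theta$, and we write $T=T_{1/2}$. By induction on $n$,
\begin{equation}\label{lowerT}
\theta^n\sum_q\|E_qa\|_{T_\theta}\leq\|a\|_{T_\theta}\quad\text{for $\cS_n$-admissible $(E_q)$.}
\end{equation}
A functional $f$ in the standard norming set of $T_\theta$ has entries $0$ or $\pm\theta^s$, and induction on its construction gives $\{i:|f(e_i)|\geq\theta^n\}\in\cS_n$. Since $\theta^s=(1-\theta)\sum_{n\geq s}\theta^n$, we obtain
\begin{equation}\label{upperT}
\|a\|_{T_\theta}\leq(1-\theta)\sum_{n=0}^\infty\theta^n\|a\|_{\cS_n}.
\end{equation}

Part (i) of the next result is due to Casazza, Johnson, and Tzafriri \cite{CJT}. Part (ii) follows from the theorem of Casazza and Odell \cite{CO} that the norms of $T$ and of the modified Tsirelson space are equivalent. See also \cite[Chapters II and V]{CS}.

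\begin{proposition}\label{Tfacts}
There is an absolute constant $\kappa\geq1$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $t_1<t_2<\cdots$, $\supp a^i\subset[t_i,t_{i+1})$, and $\|a^i\|_T\leq1$, then $\|\sum c_ia^i\|_T\leq\kappa\|\sum c_ie_{t_i}\|_T$ for all $(c_i)\in c_{00}$.
\item If $A_1,\ldots,A_l$ are pairwise disjoint subsets of $[l,\infty)$, then $\sum_{r}\|A_ra\|_T\leq\kappa\|a\|_T$ for all $a\in T$.
\end{enumerate}
\end{proposition}

Let $t_1<t_2<\cdots$ and $R\in\N$. Convex coefficients $(c_i)_{i\in F}$ form an \emph{$R$-average for $(t_i)$} if
\[\{t_i:i\in F\}\in\cS_R\quad\text{and}\quad\Big\|\sum_{i\in F}c_ie_{t_i}\Big\|_T\leq2^{1-R}.\]
Such averages exist with $\min F$ arbitrarily large. Indeed, every infinite subset of $\N$ supports a convex combination $c$ of unit vectors with $\supp c\in\cS_R$ and $\|c\|_{\cS_{R-1}}\leq2^{-R}$ (see \cite[Proposition 2.3]{AT}), and \eqref{upperT} applies. For an $R$-average and $G\in\cS_n$ we have
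\begin{equation}\label{small mass}
\sum\big\{c_i: i\in F,\ G\cap[t_i,t_{i+1})\neq\emptyset\big\}\leq\kappa2^{n+1-R}.
\end{equation}
To see this, choose a point of $G$ in each of these intervals, apply Proposition \ref{Tfacts}(i) to the corresponding unit vectors, and use \eqref{lowerT}.

\section{Construction of $X_p$ and partitions into $\ell_p$ subsequences}\label{sec3}

In this section we define the spaces, assign labels to functionals, and prove the two rules for adding functionals with nearby labels.

By decreasing $\omega$, we may assume that $\omega(N)\leq2\sqrt N$. Fix integers $m_j$ and $n_j$ with $m_1=4$, $n_1=1$, and
\begin{equation}\label{parameters}
m_{j+1}\geq m_j^4,\qquad n_{j+1}\geq8n_j\log_2m_{j+1},\qquad\omega(N)\geq2^{j^2}\text{ for all }N>m_j.
\end{equation}
Put $\theta_j=2^{-1/n_j}$. Then $\sum_j1/m_j\leq1/2$, $\theta_j\leq\theta_{j+1}^2$, and $n_j/\log_2m_j\to\infty$.

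We define norms $\|\cdot\|_{(s)}$ and $|\cdot|_j$ on $c_{00}$, for $s,j\in\N$, by
\begin{align}
|x|_j&=\sup\Big\|\sum_{q=1}^l\|E_qx\|_{(\min E_q)}\,e_{\min E_q}\Big\|_{T_{\theta_j}},\label{inner}\\
\|x\|_{(s)}&=\max\Big\{\|x\|_\infty,\ \Big\|\sum_{j:\,m_j\geq s}\frac{|x|_j}{m_j}\,e_{m_j}\Big\|_T\Big\}.\label{outer}
\end{align}
The supremum is over all $l$ and all finite intervals $E_1<\cdots<E_l$. To obtain such norms, start with $\|\cdot\|_{(s)}=\|\cdot\|_\infty$ for all $s$ and apply the two formulas alternately. The resulting $1$-unconditional norms increase and are bounded by $\|\cdot\|_{\ell_1}$, and their limits satisfy \eqref{inner} and \eqref{outer}. Note that $\|x\|_{(s)}$ decreases with $s$. In \eqref{inner}, a piece that starts at $s$ is measured only by weights that are at least $s$.

Put $\|x\|=\|x\|_{(1)}$ and $\|g\|_*=\sup\{g(x):\|x\|\leq1\}$. Let $X_1$ and $X_\infty$ be the completions of $c_{00}$ under $\|\cdot\|$ and $\|\cdot\|_*$, respectively. For $1<p<\infty$, let $X_p$ be the $p$-convexification of $X_1$, with norm $\|\,|x|^p\|^{1/p}$. In each of these spaces $(e_i)$ is a normalized $1$-unconditional basis.

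For a finite or infinite interval $I$, let $|x|_{j,I}$ be the seminorm obtained by requiring in \eqref{inner} that all $E_q$ lie in $I$. It depends only on $Ix$, it increases with $j$ and with $I$, and $|x|_{j,\N}=|x|_j$.

\begin{lemma}\label{basic}
Let $x\in c_{00}$ and $j\in\N$, and let $I$ be an interval.
\begin{enumerate}[label=(\roman*)]
\item $\|Ix\|_{(\min I)}\leq|x|_{j,I}$, and $\|x\|\leq|x|_j\leq\min\{m_j\|x\|,\|x\|_{\ell_1}\}$.
\item If $I_1<\cdots<I_l$ are $\cS_{n_j}$-admissible intervals, then $\sum_r|x|_{j,I_r}\leq2|x|_j$.
\item If $\supp x\subset I$, then
\[\|x\|\leq2\|x\|_\infty+2\Big\|\sum_k\frac{|x|_{k,I}}{m_k}e_{m_k}\Big\|_T.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lower estimates in (i) follow by using one interval in \eqref{inner}, and the upper estimates are immediate from the construction. For (ii), concatenate families of intervals chosen inside the $I_r$, and use \eqref{lowerT} together with $\theta_j^{n_j}=1/2$.

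For (iii), take intervals $E_1<\cdots<E_l$ and discard those that miss $I$. At most one of the remaining intervals starts before $I$, and it contributes at most $\|x\|$ to \eqref{inner}. The others can be intersected with $I$ without changing their minima. Hence $|x|_k\leq\|x\|+|x|_{k,I}$ for every $k$. Substitute this in \eqref{outer} and use $\sum_k1/m_k\leq1/2$.
\end{proof}

The space of labels is
\[K=\Big\{b\in[0,1]^\N:\ \sum_jb_j|a_j|\leq\Big\|\sum_ja_je_{m_j}\Big\|_T\text{ for all }a\in c_{00}\Big\},\]
with the metric $d(b,b')=\sup_j2^{-j}|b_j-b_j'|$. It is compact and convex. By the Hahn--Banach theorem and unconditionality,
\begin{equation}\label{K norms}
\Big\|\sum_ja_je_{m_j}\Big\|_T=\max_{b\in K}\sum_jb_j|a_j|\qquad(a\in\ell_1).
\end{equation}

\begin{definition}
Let $g\in c_{00}$ with $0<\|g\|_*\leq1$. A point $b\in K$ is a \emph{label} of $g$ if, for all $x\in c_{00}$ and all intervals $I\supset\supp g$,
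\begin{equation}\label{label}
|g(x)|\leq2\|Ix\|_\infty+2\sum_jb_j\frac{|x|_{j,I}}{m_j}.
\end{equation}
\end{definition}

\begin{lemma}
Every $g\in c_{00}$ with $0<\|g\|_*\leq1$ has a label.
\end{lemma}

\begin{proof}
It suffices to consider the smallest interval $I$ containing $\supp g$. Let $B$ be the set of vectors supported in $I$ with $\|x\|_\infty\leq1$. On $B\times K$, let $\Phi(x,b)$ be the right side of \eqref{label} minus $g(x)$. The series converges uniformly, so $\Phi$ is continuous. It is convex in $x$ and affine in $b$. By Lemma \ref{basic}(iii) and \eqref{K norms}, $\max_b\Phi(x,b)\geq0$ for every $x\in B$. The minimax theorem gives $b\in K$ with $\Phi(x,b)\geq0$ for all $x\in B$. Symmetry and homogeneity now give \eqref{label}.
\end{proof}

\begin{theorem}\label{partition}
Let $C=24+4\kappa$ and $1\leq p\leq\infty$. Every normalized block sequence $N\leq x_1<\cdots<x_N$ in $X_p$ can be partitioned into at most $\omega(N)$ subsequences, each $C$-equivalent to the unit vector basis of some $\ell_p^n$.
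\end{theorem}

\begin{proof}
Suppose first that $p=\infty$. Let $J$ be the number of indices $j$ with $m_j<N$. For each $j\leq J$, divide the range $[0,1]$ of the $j$-th coordinate into $2^{J+1-j}$ intervals of equal length. This partitions $K$ into sets of diameter at most $2^{-J-1}$. By \eqref{parameters}, their number is at most $2^{J(J+1)/2}\leq\omega(N)$. Choose a label for each term of the sequence, and partition the sequence accordingly.

Let $g_1<\cdots<g_l$ be one of the parts, with labels $b^1,\ldots,b^l$. By unconditionality, it suffices to show that $\|\sum_rg_r\|_*\leq C$. Put $\beta_j=\max_rb_j^r$. Fix $x\in c_{00}$ with $\|x\|\leq1$, and let $a_j=|x|_j/m_j$ and $\hat a=\sum_ja_je_{m_j}$. Then $\|\hat a\|_T\leq1$, so
\[\sum_{j\leq J}\beta_ja_j\leq\sum_{j\leq J}\big(b_j^1+2^{j-J-1}\big)a_j\leq2.\]
Partition $\{m_j:j>J\}$ into sets $A_1,\ldots,A_l$ such that $\beta_j=b_j^r$ when $m_j\in A_r$. These sets lie in $[N,\infty)$ and $l\leq N$. Hence Proposition \ref{Tfacts}(ii) gives
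\[\sum_{j>J}\beta_ja_j\leq\sum_{r=1}^l\|A_r\hat a\|_T\leq\kappa.\]
Let $I_r$ be the smallest interval containing $\supp g_r$. These intervals are $\cS_1$-admissible, and $\|I_rx\|_\infty\leq|x|_{1,I_r}$. By \eqref{label} and Lemma \ref{basic}(ii),
\[\sum_r|g_r(x)|\leq4|x|_1+4\sum_j\beta_ja_j\leq16+4(2+\kappa)=C.\]

For $p=1$, choose norm-one functionals $g_r$ with $g_r(x_r)=1$ and $\supp g_r\subset\supp x_r$, and use the partition of $(g_r)$. On each part, $\|\sum\lambda_rx_r\|\geq C^{-1}\sum|\lambda_r|$ for all scalars $\lambda_r$. For $1<p<\infty$, apply the case $p=1$ to $(|x_r|^p)$.
\end{proof}

The second rule is our counterpart of the packed sequences of \cite{GMS}.

\begin{definition}
Let $t_1<t_2<\cdots$. A block sequence $(g_i)$ in the unit ball of $X_\infty$ is \emph{packed with respect to $(t_i)$} if $\supp g_i\subset[t_i,t_{i+1})$ for all $i$, and there are $b\in K$ and labels $b^i$ of $g_i$ with $d(b^i,b)\leq4^{-t_i}$ for all $i$.
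\end{definition}

\begin{remark}\label{selection}
Every sequence of nonzero, finitely supported vectors in the unit ball of $X_\infty$ whose supports tend to infinity has a packed subsequence. First pass to a subsequence whose labels converge. Then choose in turn $t_1$, the first term, $t_2$, the second term, and so on. At each step any sufficiently large choice will do.
\end{remark}

\begin{proposition}\label{packed estimate}
If $(g_i)$ is packed with respect to $(t_i)$ and $\{t_i:i\in F\}\in\cS_{n_k}$, then $\|\sum_{i\in F}g_i\|_*\leq12m_k$.
\end{proposition}

\begin{proof}
Let $\|x\|\leq1$ and $I_i=[t_i,t_{i+1})$. By \eqref{outer} and Lemma \ref{basic}(i),
\[\|I_ix\|_\infty+\sum_{j:\,m_j\geq t_i}b_j^i\frac{|x|_{j,I_i}}{m_j}\leq2\|I_ix\|_{(t_i)}\leq2|x|_{k,I_i}.\]
If $m_j<t_i$, then $j<t_i$. Also $b_j^i\leq b_j+2^j4^{-t_i}$ and $|x|_{j,I_i}\leq m_j$ for all $j$. Therefore
\[\sum_{j:\,m_j<t_i}b_j^i\frac{|x|_{j,I_i}}{m_j}\leq2^{-t_i}+\frac12|x|_{k,I_i}+\sum_{j\geq k}b_j\frac{|x|_{j,I_i}}{m_j},\]
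where the middle term accounts for the indices $j<k$. The intervals $(I_i)_{i\in F}$ are $\cS_{n_j}$-admissible for all $j\geq k$. By \eqref{label} and Lemma \ref{basic}(ii),
\[\frac12\sum_{i\in F}|g_i(x)|\leq1+5|x|_k+2\sum_{j\geq k}b_j\frac{|x|_j}{m_j}\leq5m_k+3\leq6m_k.\qedhere\]
\end{proof}

\section{Rapidly increasing sequences and exact vectors}\label{sec4}

We next produce vectors in $X_1$ that are essentially normed by one prescribed weight, and show that suitable convex combinations of them are small. For an interval $I$ and $n\geq0$, let
\[\sigma_{n,I}(x)=\sup\sum_q\|E_qx\|_{(\min E_q)},\]
where the supremum is over $\cS_n$-admissible sequences of finite intervals contained in $I$. Write $\sigma_n=\sigma_{n,\N}$. By \eqref{lowerT} and \eqref{upperT},
\begin{equation}\label{sigma}
\sigma_n(x)\leq\theta_j^{-n}|x|_j\qquad\text{and}\qquad|x|_{j,I}\leq(1-\theta_j)\sum_{n=0}^\infty\theta_j^n\sigma_{n,I}(x).
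\end{equation}
We will use twice that an interval containing none of the points $\min E_q$ meets at most one $E_q$.

\begin{lemma}\label{flat}
For every $j$ there is $R\in\N$ with the following property. If $(c_i)_{i\in F}$ is an $R$-average for a sequence $(t_i)$, $\supp y_i\subset[t_i,t_{i+1})$, and $\|y_i\|\leq1$, then $|\sum_{i\in F}c_iy_i|_j\leq2$.
\end{lemma}

\begin{proof}
Let $z=\sum c_iy_i$, let $(E_q)$ be $\cS_n$-admissible, and put $G=\{\min E_q\}_q$. The sum $\sum_q\|E_qy_i\|_{(\min E_q)}$ is at most $1$ if $[t_i,t_{i+1})$ misses $G$. For every $i$ it is at most $\theta_{j+1}^{-n}|y_i|_{j+1}\leq m_{j+1}\theta_j^{-n/2}$. By \eqref{small mass},
\[\sigma_n(z)\leq1+m_{j+1}\theta_j^{-n/2}\min\{1,\kappa2^{n+1-R}\}.\]
Now \eqref{sigma} gives
\[|z|_j\leq1+m_{j+1}\sum_{n=0}^\infty\theta_j^{n/2}\min\{1,\kappa2^{n+1-R}\}.\]
The series tends to zero as $R\to\infty$, by dominated convergence.
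\end{proof}

\begin{definition}
A block sequence $(z_i)$ is a \emph{rapidly increasing sequence (RIS) with respect to $(t_i)$} if $\supp z_i\subset[t_i,\sqrt{t_{i+1}})$ and $|z_i|_{t_i}\leq1$ for all $i$.

For $k\geq2$, put $\ep_k=(8\kappa+4)/m_k$. A vector $x\in c_{00}$ is \emph{$k$-exact} if
\[|x|_k\leq m_k,\qquad\|x\|_{(m_k+1)}\leq\ep_k,\qquad|x|_{k-1,(m_k,\infty)}\leq\ep_k.\]
\end{definition}

\begin{proposition}\label{exact}
Let $k\geq2$, and let $(z_i)$ be a RIS with respect to $(t_i)$, where $t_1\geq k$. If $(c_i)_{i\in F}$ is an $n_k$-average for $(t_i)$, then $m_k\sum_{i\in F}c_iz_i$ is $k$-exact.
\end{proposition}

\begin{proof}
Put $z=\sum_{i\in F}c_iz_i$, $I_i=[t_i,t_{i+1})$, and $\tau=\kappa2^{1-n_k}$. We have $\|z_i\|\leq|z_i|_k\leq1$. Hence $|z|_k\leq1$, which is the first condition.

Define
\[a^i=e_{t_i}+\sum_{j:\,m_j\in I_i}\frac{|z_i|_j}{m_j}e_{m_j}.\]
Then $\supp a^i\subset I_i$ and $\|a^i\|_T\leq2$. By Proposition \ref{Tfacts}(i), $\|\sum_{i\in F}c_ia^i\|_T\leq2\tau$. If $m_j<t_i$, then $|z_i|_j\leq1$. If $m_j\geq t_{i+1}$, then $|z_i|_j\leq\|z_i\|_{\ell_1}\leq\sqrt{m_j}$. Since $\sum_{j>k}m_j^{-1/2}\leq2m_k^{-2}$, the triangle inequality in \eqref{outer} gives, for every $A\subset F$,
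\begin{equation}\label{tail}
\Big\|\sum_{i\in A}c_iz_i\Big\|_{(m_k+1)}\leq\Big\|\sum_{i\in A}c_ia^i\Big\|_T+\frac2{m_k^2}\sum_{i\in A}c_i.
\end{equation}
Here the terms $e_{t_i}$ account for the supremum norm. By \eqref{parameters}, $2^{-n_k/2}\leq m_k^{-2}$. Taking $A=F$ therefore gives $\|z\|_{(m_k+1)}\leq(4\kappa+2)m_k^{-2}$, and the second condition follows.

For the third condition, first let $n\leq n_k/2$. Let $(E_q)$ be $\cS_n$-admissible intervals in $(m_k,\infty)$, and let $F_0$ be the set of $i\in F$ for which $I_i$ contains some $\min E_q$. By \eqref{small mass} and \eqref{sigma},
\[\sum_{i\in F_0}c_i\sigma_n(z_i)\leq2^n\tau\,\theta_k^{-n}\leq2^{n+1}\tau.\]
Let $A_q$ be the set of $i\in F\setminus F_0$ for which $I_i$ meets $E_q$. The nonempty sets $A_q$ are successive, and $\min E_q<t_i$ for $i\in A_q$. Thus the supports of the nonzero vectors $\sum_{i\in A_q}c_ia^i$ are $\cS_n$-admissible. By \eqref{tail} and \eqref{lowerT},
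\[\sum_q\Big\|E_q\sum_{i\in F\setminus F_0}c_iz_i\Big\|_{(\min E_q)}\leq\sum_q\Big\|\sum_{i\in A_q}c_ia^i\Big\|_T+\frac2{m_k^2}\leq2^{n+1}\tau+\frac2{m_k^2}.\]
Adding the two estimates, we get
\[\sigma_{n,(m_k,\infty)}(z)\leq8\kappa2^{n-n_k}+2m_k^{-2}\leq(8\kappa+2)m_k^{-2}\qquad(n\leq n_k/2).\]
Now put $\theta=\theta_{k-1}$. For every $n$ we have $\sigma_n(z)\leq\theta_k^{-n}\leq\theta^{-n/2}$. Hence, by \eqref{parameters},
\[(1-\theta)\sum_{n>n_k/2}\theta^n\sigma_n(z)\leq\frac{1-\theta}{1-\theta^{1/2}}\,\theta^{n_k/4}\leq2m_k^{-2}.\]
By \eqref{sigma}, $|z|_{k-1,(m_k,\infty)}\leq(8\kappa+4)m_k^{-2}$, as required.
\end{proof}

\begin{proposition}\label{small}
For every $\ep>0$ there are a finite set $L\subset[2,\infty)$, convex coefficients $(\mu_k)_{k\in L}$, and $P\in\N$ with the following property. If $x_k$ is $k$-exact and supported in $[P,\infty)$ for each $k\in L$, then $\|\sum_{k\in L}\mu_kx_k\|\leq7\ep$.
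\end{proposition}

\begin{proof}
Using an average of high order for the sequence $(m_k)$, choose $L$ and $(\mu_k)$ with $\|\sum\mu_ke_{m_k}\|_T\leq\ep$ and $\ep_k\leq\ep$ for $k\in L$. Let $P=1+\max_{k\in L}m_k$ and $I=[P,\infty)$. By exactness, $|x_k|_{k,I}/m_k\leq1$ and
\[\Big\|\sum_{j\neq k}\frac{|x_k|_{j,I}}{m_j}e_{m_j}\Big\|_T\leq\frac12|x_k|_{k-1,I}+\|x_k\|_{(m_k+1)}\leq\frac32\ep.\]
So $x=\sum\mu_kx_k$ satisfies
\[\Big\|\sum_j\frac{|x|_{j,I}}{m_j}e_{m_j}\Big\|_T\leq\Big\|\sum_{k\in L}\mu_ke_{m_k}\Big\|_T+\frac32\ep\leq\frac52\ep.\]
Also $\|x\|_\infty\leq\max_k\|x_k\|_{(m_k+1)}\leq\ep$. The result follows from Lemma \ref{basic}(iii).
\end{proof}

\begin{corollary}\label{reflexive}
Each $X_p$ is reflexive and asymptotic-subsequential-$\ell_p$, and $X_\infty=X_1^*$.
\end{corollary}

\begin{proof}
Let $(y_i)$ be a normalized block sequence in $X_1$. By Lemma \ref{flat}, there are RISs starting arbitrarily far out whose terms are halves of convex combinations of the $y_i$. By Proposition \ref{exact}, there are $k$-exact vectors, arbitrarily far out, that are $m_k/2$ times such a convex combination. Proposition \ref{small} then shows that $(y_i)$ is not equivalent to the unit vector basis of $\ell_1$.

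Since $N/\omega(N)\to\infty$, Theorem \ref{partition} excludes $\ell_1$ block sequences in $X_p$ for $p>1$, and $c_0$ block sequences for $p<\infty$. A space with an unconditional basis that contains neither $c_0$ nor $\ell_1$ is reflexive \cite{J1}. Hence all the $X_p$ are reflexive, their bases are shrinking, and $X_\infty=X_1^*$. Each member of $\{X_p\}_N$ is therefore a limit of block sequences as in Theorem \ref{partition}. There are only finitely many partitions of $\{1,\ldots,N\}$, so it admits a partition of the same kind. One of the parts has length at least $N/\omega(N)$.
\end{proof}

\section{The failure of the asymptotic-$\ell_p$ property in subspaces of $X_p$}\label{sec5}

It remains to find exact vectors, together with functionals that are large on them, in every quotient of a subspace. Fix closed subspaces $Y_0\subset Y\subset X_\infty$ with $Y/Y_0$ infinite-dimensional, and let $H=Y_0^\perp\subset X_1$. For $g\in X_\infty$, put
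\[\|g\|_H=\sup\{g(z):z\in H,\ \|z\|\leq1\}=\dist(g,Y_0).\]
We call $(g,z)\in c_{00}\times c_{00}$ a \emph{$(t,\delta)$-pair} if both vectors are supported in $[t,\infty)$ and
\[\|g\|_*\leq1,\qquad\dist(g,Y)<\delta,\qquad\dist(z,H)<\delta.\]

\begin{lemma}\label{flat pairs}
For all $j,t\in\N$ and $\delta>0$, there is a $(t,\delta)$-pair $(g,z)$ with $|z|_j\leq1$ and $g(z)\geq1/40$.
\end{lemma}

\begin{proof}
The unit ball of $Y$ contains a weakly convergent sequence that is $1/2$-separated for $\|\cdot\|_H$. Take half-differences of its terms, pass to a subsequence, and truncate. This gives a block sequence $(g_i)$ with
\[\|g_i\|_*\leq1,\qquad\|g_i\|_H\geq1/5,\qquad\dist(g_i,Y)\leq2^{-i}.\]
By Remark \ref{selection}, we may assume that it is packed with respect to some $(t_i)$. Let $R$ be given by Lemma \ref{flat} for $j$. For $s\geq0$, define
\[\rho_s=\lim_{n\to\infty}\sup\Big\{\Big\|\sum_{i\in F}g_i\Big\|_H:\ n\leq F,\ \{t_i:i\in F\}\in\cS_{sR}\Big\}.\]
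Then $\rho_s\geq1/5$, and Proposition \ref{packed estimate} gives $\rho_s\leq12m_k$ whenever $sR\leq n_k$. Since $n_k/\log_2m_k\to\infty$, there is $s$ with $\rho_{s+1}\leq2\rho_s$. Fix such an $s$ and write $\rho=\rho_s$.

Choose $F_1<F_2<\cdots$ with $\{t_i:i\in F_l\}\in\cS_{sR}$ such that $h_l=\sum_{i\in F_l}g_i$ satisfies $\|h_l\|_H\to\rho$. The block sequence $(h_l)$ is bounded, by Proposition \ref{packed estimate}. Choose $w_l$ in the unit ball of $H$ with $h_l(w_l)=\|h_l\|_H$. Passing to a subsequence, assume that $w_l\to w$ weakly. Then $(w_l-w)/2$ is weakly null in the unit ball of $H$, and $h_l(w)\to0$. After passing to a further subsequence, we can find $u_1<u_2<\cdots$ such that
\[[t_i,t_{i+1})\subset[u_l,u_{l+1})\quad\text{for }i\in F_l,\]
and such that the restriction $y_l$ of $(w_l-w)/2$ to $[u_l,u_{l+1})$ satisfies
\[\|y_l\|\leq1,\qquad h_l(y_l)\geq\rho/3,\qquad\dist(y_l,H)\leq2^{-l}.\]

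Take $R$-averages $(c_l)_{l\in G_r}$ for $(u_l)$, with $G_1<G_2<\cdots$, and put
\[z_r=\frac12\sum_{l\in G_r}c_ly_l,\qquad v_r=\sum_{l\in G_r}h_l.\]
Then $|z_r|_j\leq1$ and $v_r(z_r)\geq\rho/6$. Both $\dist(z_r,H)$ and $\dist(v_r,Y)$ tend to zero. The set $\{t_i:i\in\bigcup_{l\in G_r}F_l\}$ belongs to $\cS_{(s+1)R}$. Hence $(v_r)$ is bounded and $\limsup_r\|v_r\|_H\leq2\rho$.

Choose $v_r'\in Y$ with $\|v_r-v_r'\|_*\to0$. For large $r$ there is $f_r\in v_r'+Y_0$ with $\|f_r\|_*\leq3\rho$. The sequence $(f_r-v_r')$ is bounded and annihilates $H$, so $(f_r-v_r)(z_r)\to0$. Pass to a subsequence with $f_r\to f$ weakly. Since $(z_r)$ is a bounded block sequence, $f(z_r)\to0$. Thus $\tilde f_r=(f_r-f)/(6\rho)$ is weakly null in the unit ball of $Y$, and $\liminf_r\tilde f_r(z_r)\geq1/36$. For sufficiently large $r$, and then sufficiently large $t'$, the pair $([t,t']\tilde f_r,z_r)$ has the required properties.
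\end{proof}

\begin{lemma}\label{exact pairs}
For all $k\geq2$, $t\in\N$, and $\delta>0$, there is a $(t,\delta)$-pair $(g,x)$ such that $x$ is $k$-exact and $g(x)\geq1/480$.
\end{lemma}

\begin{proof}
For each $n$, Lemma \ref{flat pairs} gives an $(n,2^{-n}\delta/m_k)$-pair $(g_n,z_n)$ with $|z_n|_n\leq1$ and $g_n(z_n)\geq1/40$. By the procedure in Remark \ref{selection}, choose a subsequence, denoted $(g_i,z_i)$, and integers $\max\{k,t\}\leq t_1<t_2<\cdots$ with respect to which $(g_i)$ is packed and $(z_i)$ is a RIS. Let $(c_i)_{i\in F}$ be an $n_k$-average for $(t_i)$, and put
\[g=\frac1{12m_k}\sum_{i\in F}g_i,\qquad x=m_k\sum_{i\in F}c_iz_i.\]
By Proposition \ref{packed estimate} and the choice of the errors, $(g,x)$ is a $(t,\delta)$-pair. By Proposition \ref{exact}, $x$ is $k$-exact. Finally, $g(x)=\frac1{12}\sum_{i\in F}c_ig_i(z_i)\geq1/480$.
\end{proof}

\begin{theorem}\label{main}
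For $1\leq p\leq\infty$, the reflexive asymptotic-subsequential-$\ell_p$ space $X_p$ has no infinite-dimensional closed subspace that is asymptotic-$\ell_p$. For $p=1$ and $p=\infty$, no infinite-dimensional quotient of a closed subspace of $X_p$ is asymptotic-$\ell_p$. As before, $c_0$ replaces $\ell_p$ when $p=\infty$.
\end{theorem}

\begin{proof}
Keep the notation above and let $H_0=Y^\perp$. By reflexivity, every infinite-dimensional quotient of a closed subspace of $X_1$ has the form $H/H_0$ for suitable $Y_0\subset Y$. We show that $Y/Y_0$ is not asymptotic-$c_0$ and that $H/H_0$ is not asymptotic-$\ell_1$.

Let $\ep>0$, and take $L$, $(\mu_k)$, and $P$ from Proposition \ref{small}. For $k\in L$ and $i\in\N$, choose $(P,1/i)$-pairs $(g_{k,i},x_{k,i})$ as in Lemma \ref{exact pairs}, with different pairs supported in disjoint intervals. Choose $g_{k,i}'\in Y$ and $x_{k,i}'\in H$ within distance $1/i$ of $g_{k,i}$ and $x_{k,i}$. Since $\|x_{k,i}\|\leq m_k$, the sequences $(g_{k,i}')_i$ and $(x_{k,i}')_i$ are bounded and weakly null. Moreover, $\liminf_ig_{k,i}'(x_{k,i}')\geq1/480$. Their images in $Y/Y_0$ and $H/H_0$ are therefore weakly null and eventually seminormalized, with
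\[\limsup_i\|g_{k,i}'\|_{Y/Y_0}\leq1,\qquad\liminf_i\|x_{k,i}'\|_{H/H_0}\geq1/480.\]

For indices $(i_k)_{k\in L}$, put $g'=\sum_kg_{k,i_k}'$ and $x'=\sum_k\mu_kx_{k,i_k}'$. As $\min_ki_k\to\infty$,
\[\|x'\|\leq7\ep+o(1)\qquad\text{and}\qquad g'(x')\geq1/480-o(1).\]
Suppose that $Y/Y_0$ is asymptotic-$c_0$, with constant $D$ as in Remark \ref{arrays}. Then there are arbitrarily large indices with $\|g'\|_H\leq D+o(1)$, and so $1/480\leq7D\ep$. Suppose instead that $H/H_0$ is asymptotic-$\ell_1$, with constant $D$. Then there are arbitrarily large indices with $\|x'\|\geq1/(480D)-o(1)$, and the same inequality follows. Since $D$ does not depend on $\ep$, both cases are impossible.

Now let $1<p<\infty$. If $X_p$ had an infinite-dimensional asymptotic-$\ell_p$ subspace, it would have one spanned by a normalized block sequence $(y_i)$. This span is the $p$-convexification of the span of $(|y_i|^p)$ in $X_1$. Both spans are reflexive, so the games in them can be played with tails and finite linear combinations of these bases. The correspondence
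\[\sum a_iy_i\longleftrightarrow\sum\operatorname{sign}(a_i)|a_i|^p|y_i|^p\]
preserves tails and normalized block sequences. It takes block sequences $D$-equivalent to the basis of $\ell_p^N$ to block sequences $D^p$-equivalent to the basis of $\ell_1^N$. The span of $(|y_i|^p)$ would thus be asymptotic-$\ell_1$, which we have excluded.
\end{proof}

\section{Optimality of the length of the $\ell_p$ subsequences}\label{sec6}

We finish by showing that the factor $\omega(N)$ cannot be replaced by a constant. We use two known theorems.
\begin{itemize}
\item If $X$ is separable and does not contain $\ell_1$, and all asymptotic models generated by normalized weakly null arrays in $X$ are equivalent to the unit vector basis of $c_0$, then $X$ is asymptotic-$c_0$ \cite[Theorem 4.6]{FOSZ}.
\item If $1\leq p<\infty$ and $\|\sum_{i=1}^Nv_i\|$ is uniformly comparable to $N^{1/p}$ for all $N$ and all $(v_i)\in\{X\}_N$, then $X$ has an infinite-dimensional asymptotic-$\ell_p$ subspace \cite{JKO}.
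\end{itemize}
Recall that a normalized array $(x^i_n)$ with weakly null rows $(x^i_n)_n$ generates the asymptotic model $(v_i)$ if $\|\sum_{i\leq l}a_ix^i_{k_i}\|\to\|\sum_{i\leq l}a_iv_i\|$ as $k_1\to\infty$ with $k_1<\cdots<k_l$, for all $l$ and all scalars. Such a model is $1$-suppression unconditional \cite{HO}.

\begin{theorem}\label{optimal}
Let $X$ be separable and infinite-dimensional, and let $0<\delta<1$ and $D\geq1$. Suppose that, for every $N$, each member of $\{X\}_N$ has a subsequence of length $n\geq\delta N$ that is $D$-equivalent to the unit vector basis of $\ell_p^n$.
\begin{enumerate}[label=(\roman*)]
\item If $p=\infty$, then $X$ is asymptotic-$c_0$.
\item If $p<\infty$ and $X$ is reflexive with an unconditional basis, then $X$ has an infinite-dimensional asymptotic-$\ell_p$ subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The hypothesis passes to subspaces and fails for asymptotic-$\ell_1$ spaces, so $X$ does not contain $\ell_1$. Let $(v_i)$ be generated by a normalized weakly null array, and fix $l$. Choose a norm-one functional $\varphi$ that norms $\sum_{i\leq l}v_i$. Put $w_i=\varphi(v_i)$ and $A=\{i\leq l:w_i>0\}$.

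Form a new array by listing the rows $i\in A$ in order, with row $i$ repeated $N_i=\lceil lw_i\rceil$ times. Let $N=\sum_{i\in A}N_i$. By Ramsey's theorem, a subarray generates a sequence of length $N$ in the sense above. This sequence belongs to $\{X\}_N$, because the rows are weakly null. Take a subsequence as in the hypothesis, and let $B\subset A$ be the set of original rows that occur in it. Keeping one occurrence of each gives an isometric copy of $(v_i)_{i\in B}$. Hence $\sum_{i\in B}w_i\leq\|\sum_{i\in B}v_i\|\leq D$, and
\[\delta l\Big\|\sum_{i\leq l}v_i\Big\|\leq\delta N\leq\sum_{i\in B}N_i\leq l\sum_{i\in B}w_i+l\leq l(D+1).\]
The unconditional sequence $(v_i)$ thus has bounded partial sums, so it is equivalent to the unit vector basis of $c_0$. The first theorem quoted above applies.

(ii) The members $(v_i)$ of $\{X\}_N$ are limits of block sequences, so they are uniformly unconditional. The hypothesis then gives $\|\sum_{i\leq N}v_i\|\geq cN^{1/p}$, with $c>0$ independent of $N$. Applying the hypothesis repeatedly to the terms not yet selected gives
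\[\Big\|\sum_{i\leq N}v_i\Big\|\leq D\sum_{s=0}^\infty\big((1-\delta)^sN\big)^{1/p}=\frac{DN^{1/p}}{1-(1-\delta)^{1/p}}.\]
The second theorem quoted above applies.
\end{proof}

\end{document}
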